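\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\Dn}{{\Downarrow}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\diag}{diag}

\title{\bf A site-by-site construction of the special eigenvector\\
of the twisted nineteen-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hagendorf and Morin-Duchesne found a special eigenvector of the nineteen-vertex
model with an anti-diagonal twist, and a determinant sum rule that relates it to
alternating sign matrices. A short proof of their theorem is given, without
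separation of variables. The twisted monodromy matrix, applied to the eigenvector
for $N-1$ sites, is a traceless $2\times2$ matrix of vectors. Read as a state with
one more spin-one site, it is the eigenvector for $N$ sites. This recursion yields
existence and uniqueness, and it is regular at the homogeneous point. The sum rule
follows by interpolation in one variable. The same argument covers the diagonal
twist and the scalar product of the two eigenvectors.

\medskip\noindent Keywords: spin-one XXZ chain, nineteen-vertex model,
alternating sign matrices.
\end{abstract}

\section{Introduction}

Razumov and Stroganov \cite{RS} noticed that the ground state of the
spin-$\frac12$ XXZ chain at $\Delta=-1/2$ contains the numbers of alternating sign
matrices (ASMs). Since the work of Di Francesco and Zinn-Justin \cite{DZ}, the usual
way to prove such statements has been to study an eigenvector of an inhomogeneous
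transfer matrix. For the integrable spin-one chain \cite{ZF}, Hagendorf
\cite{H13,H15} found a similar phenomenon at every value of the anisotropy, provided
that the chain is closed with a certain diagonal twist.

Hagendorf and Morin-Duchesne \cite{HM} then discovered an anti-diagonal twist with
the same property. Their main result is that the transfer matrix has a
non-degenerate eigenvalue of very simple form, that its eigenvector becomes a
zero-energy state of the chain, and that this vector obeys a determinant sum rule.
Their proof expands the vector in the separation of variables basis of \cite{NT}.
That basis degenerates at the homogeneous point, so a further argument is needed to
show that the vector has a limit and that the limit is polynomial in the anisotropy.
They establish the existence of the limit along particular paths.

In this article, we prove their result, stated below as Theorems~\ref{thm:chain}
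and~\ref{thm:vertex}, from a recursion in the number of sites. The idea is to regard
a spin one as a traceless $2\times2$ matrix. The transfer matrix is the trace of the
twisted monodromy matrix. Hence the latter turns a null vector of the transfer
matrix into a traceless matrix, that is, into a state of a longer chain. One
application of the Yang-Baxter equation shows that this state is again a null vector.
The recursion has no denominators and takes place in the canonical basis, so the
homogeneous limit is a substitution. No result of \cite{HM} is assumed. The inputs
are the standard identities of Section~\ref{sec:R} and Cauchy's determinant.
Kuperberg's formulas \cite{Ku} serve only to recognise the answers as ASM generating
functions.

Several ingredients are borrowed. Lemma~\ref{lem:adj} is a form of fusion
\cite{KRS}, and we use it as in the usual proof that transfer matrices commute.
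Eigenfunctions have been built one site at a time for other chains, see for instance
\cite{DM}. Exchange and reduction relations for the diagonal twist appear in
\cite{H15}, and our proof of the exchange relation follows \cite{HM}. The
interpolation method goes back to Korepin and Izergin \cite{Ko,Iz}. It is used in
\cite{HM} for the mixed scalar product. The use of divided differences is taken from
\cite{BDZ}. We have not found the recursion itself in the literature.

Section~\ref{sec:chain} states the results for the spin chain. In
Section~\ref{sec:vertex}, we construct the eigenvector. The sum rules are derived in
Section~\ref{sec:sum}, whose last subsection concerns the diagonal twist and is not
needed for the main theorem. Section~\ref{sec:concl} contains closing remarks.
Theorem numbers of \cite{HM} refer to its arXiv version of January 2016.

\section{The integrable spin-one XXZ chain}\label{sec:chain}

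\paragraph{Definition.}
Let $V^N=(\mathbb C^3)^{\otimes N}$, with basis $\ket\Up,\ket0,\ket\Dn$ at each
site, and let $s^1,s^2,s^3$ be the spin-one matrices, $s^3=\diag(1,0,-1)$. Scalar
products are bilinear. The Hamiltonian is
\begin{equation}
H=\sum_{j=1}^N\Big(\sum_{a=1}^3J_a\big(s^a_js^a_{j+1}+2(s^a_j)^2\big)
-\sum_{a,b=1}^3A_{ab}\,s_j^as_j^bs_{j+1}^as_{j+1}^b\Big),
\end{equation}
where $A_{ab}=A_{ba}$, $A_{aa}=J_a$, $J_1=J_2=A_{12}=1$, $J_3=(x^2-2)/2$ and
$A_{13}=A_{23}=x-1$. The chain is closed by setting
$(s^1,s^2,s^3)_{N+1}=(s^1,-s^2,-s^3)_1$ for the \emph{anti-diagonal} twist, and
$(s^1,s^2,s^3)_{N+1}=(-s^1,-s^2,s^3)_1$ for the \emph{diagonal} twist. We write
$M=\sum_js^3_j$ for the magnetisation, $F$ for the operator that exchanges $\Up$ and
$\Dn$ at all sites, and $\ket\wedge=\ket{\Up\cdots\Up}$.

\paragraph{Anti-diagonal twist.}
The spin-chain part of the main theorem comprises Theorems 2.4 and 2.9 of
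\cite{HM}.\footnote{There $E=0$ is called a ``simple'' eigenvalue because of its
form. Its non-degeneracy for $H$ with $x\ne0$ is left as a conjecture in \cite{HM}
and is not claimed here. Non-degeneracy for the transfer matrix is part of
Theorem~\ref{thm:vertex}.}

\begin{theorem}\label{thm:chain}
For $N\ge2$ and every $x$, the Hamiltonian with anti-diagonal twist annihilates a
vector $\ket{\phi_\AD}$ with components in $\mathbb Z[x]$, such that
$\langle\wedge\ket{\phi_\AD}=1$,
$(-1)^M\ket{\phi_\AD}=F\ket{\phi_\AD}=(-1)^N\ket{\phi_\AD}$ and
\begin{equation}\label{eq:sumrule}
Z_\AD(y):=\bra{\phi_\AD}y^M\ket{\phi_\AD}
=\det_{i,j=0}^{N-1}\Big(y^{-1}\delta_{ij}
+y\sum_{k=0}^{N-1}\binom ik\binom jkx^{2(j-k)}\Big).
\end{equation}
\end{theorem}

Let $A(N;t)$ count $N\times N$ ASMs with weight $t$ for each entry $-1$. Let
$A^+_{\rm HT}(2N;t)$ and $A_{\rm QT}(2N;t)$ count half-turn and quarter-turn
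symmetric $2N\times2N$ ASMs with weight $t$ for each orbit of such entries. In
$A^-_{\rm HT}$, each non-zero entry of the upper-left quadrant carries an extra
factor $-1$. With $x=q+q^{-1}$, the sum rule specialises to
\begin{equation}\label{eq:ASM}
Z_\AD(q)=x^NA(N;x^2),\quad
Z_\AD(1)=\frac{A^+_{\rm HT}(2N;x^2)}{A(N;x^2)},\quad
Z_\AD(\mathrm i)=\mathrm i^N\frac{A^-_{\rm HT}(2N;x^2)}{A(N;x^2)}.
\end{equation}

\paragraph{Diagonal twist.}
The method also gives Theorems 2.2, 2.8 and 2.10 of \cite{HM}. The existence of the
vector and its norm are due to Hagendorf \cite{H15}.

\begin{theorem}\label{thm:diag}
For $N\ge2$ and real $x$, the Hamiltonian with diagonal twist annihilates a vector
$\ket{\phi_\D}$ with $M=0$, $F=1$ and square norm $A(N;x^2)$. For even $N$, we have
$\langle\phi_\D\ket{\phi_\AD}=A_{\rm QT}(2N;x^2)$. The first factor in Kuperberg's
factorisation $A_{\rm QT}=A^{(1)}_{\rm QT}A^{(2)}_{\rm QT}$ is\footnote{This agrees
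with Section 4.2.2 of \cite{HM}. The pfaffian displayed in their Theorem 2.10 differs
from it by $(-1)^{N/2}$.}
\begin{equation}\label{eq:pf}
A^{(1)}_{\rm QT}(2N;x^2)=\pf_{i,j=0}^{N-1}
\Big((-1)^i\binom jix^{j-i-1}-(-1)^j\binom ijx^{i-j-1}\Big).
\end{equation}
\end{theorem}

\section{The nineteen-vertex model}\label{sec:vertex}

\subsection{$R$-matrices and transfer matrices}\label{sec:R}

We recall the model and its standard properties \cite{KRS,KR,KBI}. Put
$[z]=z-z^{-1}$ and $x=q+q^{-1}$, and assume $q^4\neq1$. Fix $\sqrt x$ and let
$\kappa=\sqrt x\,[q]$, so that $\kappa\sqrt x=[q^2]$. The Pauli matrices are
$\sigma^1,\sigma^2,\sigma^3$, and $\sigma^\pm=(\sigma^1\pm\mathrm i\sigma^2)/2$. The
entries of a $2\times2$ matrix $X$ are written $X^{\alpha\beta}$.

\paragraph{Definitions.}
As matrices on an auxiliary space $\mathbb C^2$, the $R$-matrices of the six- and
ten-vertex models are
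\begin{equation}
R(z)=\begin{pmatrix}\diag([qz],[z])&[q]\sigma^-\\ [q]\sigma^+&\diag([z],[qz])\end{pmatrix},
\qquad
L(z)=\begin{pmatrix}[zq^{s^3}]&\kappa S^-\\ \kappa S^+&[zq^{-s^3}]\end{pmatrix},
\end{equation}
where $S^-=\ket0\bra\Up+\ket\Dn\bra0$ and $S^+=(S^-)^t$. For inhomogeneity parameters
$w=(w_1,\dots,w_N)$, set
\begin{equation}
\mathcal T_N(z)=L_N(z/w_N)\cdots L_1(z/w_1)
=\begin{pmatrix}\mathcal A&\mathcal B\\ \mathcal C&\mathcal D\end{pmatrix},\quad
K_N(z)=\mathcal T_N(z)\,\Omega,\quad T_N(z)=\tr K_N(z).
\end{equation}
Here $\Omega=\sigma^1$ for the anti-diagonal twist and $\Omega=-\sigma^3$ for the
diagonal twist. The transfer matrix $T_N$ is the matrix $T^{(1)}$ of \cite{HM} up to
a factor $\pm\mathrm i$. We also put $V^0=\mathbb C$ and $K_0=\Omega$.

The nineteen-vertex $R$-matrix is $P\check R(z)$, where $P$ permutes the two sites.
The matrix $\check R(z)$ multiplies $\ket{\Up\Up}$ and $\ket{\Dn\Dn}$ by
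$[qz][q^2z]$. On each of the pairs $(\Up0,0\Up)$ and $(\Dn0,0\Dn)$, and on the triple
$(\Up\Dn,00,\Dn\Up)$, it acts respectively as
\begin{equation*}
[qz]\begin{pmatrix}[q^2]&[z]\\ [z]&[q^2]\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}\kappa^2&[q^2][z]&[z/q][z]\\ [q^2][z]&[z][qz]+\kappa^2&[q^2][z]\\
[z/q][z]&[q^2][z]&\kappa^2\end{pmatrix}.
\end{equation*}
Thus it is symmetric and commutes with $M$. With $\lambda(z)=[q/z][q^2z]$ and
$\ket{\mathsf s}=\ket{\Up\Dn}-\ket{00}+\ket{\Dn\Up}$, it obeys
\begin{equation}\label{eq:Rcheck}
\check R(z)\check R(z^{-1})=\lambda(z)\lambda(z^{-1}),\qquad
\check R(q^{-1})=\lambda(q^{-1})\ket{\mathsf s}\bra{\mathsf s}.
\end{equation}

\paragraph{Standard identities.}
We have $R(z)R(z^{-1})=[qz][q/z]$, and $R(z)$ commutes with $\Omega\otimes\Omega$.
The Yang-Baxter equation gives
\begin{align}
R_{ab}(z/u)K_a(z)K_b(u)&=K_b(u)K_a(z)R_{ab}(z/u),\label{eq:RTT}\\
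\check R_{j,j+1}(w_j/w_{j+1})\,\mathcal T_N(z|w)
&=\mathcal T_N(z|\tau_jw)\,\check R_{j,j+1}(w_j/w_{j+1}),\label{eq:YB}
\end{align}
where $a,b$ label auxiliary spaces, $K=K_N$, and $\tau_j$ swaps $w_j$ and $w_{j+1}$.

Let $X^\#=(\tr X)\mathbf 1-X$ be the adjugate of a $2\times2$ matrix. One checks that
$L(z)^\#L(qz)=[q^2z][z/q]$. The adjugate reverses the order of the factors of $K_N$,
and $\det\Omega=-1$. This gives the quantum determinant relation
\begin{equation}\label{eq:qdet}
K_N(z)^\#K_N(qz)=-\Delta_N(z),\qquad
\Delta_N(z)=\prod_{j=1}^N[q^2z/w_j][z/(qw_j)].
\end{equation}
Finally, the fusion relation expresses the twisted nineteen-vertex transfer matrix
$T^{(2)}$ through $T_N$, and $H$ is obtained from its logarithmic derivative:
\begin{equation}\label{eq:fusion}
T^{(2)}(z)=-T_N(z)T_N(qz)-\Delta_N(z),\qquad
H=N+\frac{[q^2]}2\frac{\mathrm d}{\mathrm dz}\log T^{(2)}(z)\Big|_{z=w_1=\dots=w_N=1}.
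\end{equation}

\subsection{The simple eigenvalue}

We call $w$ \emph{regular} if $w_i^2/w_j^2\notin\{q^{\pm2},q^{\pm4}\}$ for $i\ne j$.
The homogeneous point is regular. The vertex-model part of the main theorem
(Propositions 3.2 and 4.1 of \cite{HM}, stated there for generic $w$) is as follows.

\begin{theorem}\label{thm:vertex}
Consider the anti-diagonal twist and let $w$ be regular. Up to factors, exactly one
non-zero vector $\ket{\psi_\AD}$ and one non-zero covector $\bra{\psi_\AD}$ are
annihilated by $T_N(z)$ for all $z$. They are eigenvectors of $T^{(2)}(z)$ with
eigenvalue $-\Delta_N(z)$, and can be normalised by
$\langle\wedge\ket{\psi_\AD}=\langle\psi_\AD\ket\wedge=1$. If the $w_j^2$ are
distinct, then
\begin{equation}\label{eq:inhom}
\bra{\psi_\AD}y^M\ket{\psi_\AD}
=\frac{\prod_{i,j}[qw_i/w_j]}{\prod_{i\ne j}[w_i/w_j]}
\det_{i,j=1}^N\Big(\frac{y^{-1}}{[qw_i/w_j]}+\frac y{[qw_j/w_i]}\Big).
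\end{equation}
\end{theorem}

We identify $\mathbb C^3$ with the space of traceless $2\times2$ matrices through
\begin{equation}\label{eq:ident}
X\ \longleftrightarrow\ X^{12}\ket\Up-\sqrt x\,X^{11}\ket0-X^{21}\ket\Dn .
\end{equation}
In other words, $\ket\Up=\sigma^+$, $\ket0=-\sigma^3/\sqrt x$ and
$\ket\Dn=-\sigma^-$. Spin reversal becomes $X\mapsto-\sigma^1X\sigma^1$.

\begin{lemma}\label{lem:adj}
For traceless $X$, we have
$\sum_\gamma R^{\gamma\beta}(\zeta)\,X\,R^{\alpha\gamma}(\zeta^{-1})
=-[\zeta]\,L^{\alpha\beta}(\zeta)X$.
\end{lemma}
\begin{proof}
For $\alpha\beta=11$ and $\alpha\beta=12$, the left-hand side is, respectively,
\[
R^{11}(\zeta)XR^{11}(\zeta^{-1})+[q]^2\sigma^+X\sigma^-,\qquad
[q]\big(\sigma^-XR^{11}(\zeta^{-1})+R^{22}(\zeta)X\sigma^-\big).
\]
Since $[q\zeta][q/\zeta]=[q]^2-[\zeta]^2$ and $[q\zeta]-[q/\zeta]=x[\zeta]$, these
expressions equal $-[\zeta]$ times
\[
\begin{array}{c|ccc}
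 &X=\sigma^+&X=\sigma^3&X=\sigma^-\\ \hline
\alpha\beta=11&[q\zeta]\sigma^+&[\zeta]\sigma^3&[\zeta/q]\sigma^-\\
\alpha\beta=12&-[q]\sigma^3&[q^2]\sigma^-&0
\end{array}
\]
By \eqref{eq:ident}, the two rows describe $[\zeta q^{s^3}]$ and $\kappa S^-$.
Conjugation by $\sigma^1$ exchanges the indices $1$ and $2$ and gives the other two
cases.
\end{proof}

Applying \eqref{eq:ident} to the last site, we view a vector of $V^N$ as a traceless
$2\times2$ matrix with entries in $V^{N-1}$. For $v\in V^{N-1}$, the symbol
$K_{N-1}(z)v$ denotes the matrix with entries $K_{N-1}^{\alpha\beta}(z)v$. Let
$\mathcal N_N\subset V^N$ be the common kernel of the operators $T_N(z)$.

\begin{proposition}\label{prop:rec}
For either twist, $v\mapsto K_{N-1}(w_N)v$ maps $\mathcal N_{N-1}$ into
$\mathcal N_N$. If $w$ is regular, this map is a bijection.
\end{proposition}
\begin{proof}
Write $K=K_{N-1}$ and $\zeta=z/w_N$. We have
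$T_N(z)=\sum_{\alpha,\beta}K^{\beta\alpha}(z)\otimes L^{\alpha\beta}(\zeta)$. Hence
Lemma~\ref{lem:adj} gives, for $X\in V^N$,
\[
-[\zeta]\,T_N(z)X=\tr_a\big(R_{ab}(\zeta)K_a(z)X_bR_{ab}(\zeta^{-1})\big).
\]
The matrix $X=K(w_N)v$ has trace $T_{N-1}(w_N)v$. When this vanishes, $X$ lies in
$V^N$, and \eqref{eq:RTT} turns the last equation into
\begin{equation}\label{eq:key}
-[\zeta]\,T_N(z)K(w_N)v=[q\zeta][q/\zeta]\,K(w_N)T_{N-1}(z)v .
\end{equation}
This proves the first claim.

If $w$ is regular, then $\Delta_{N-1}(w_N/q)\ne0$. By \eqref{eq:qdet}, $K(w_N)$ is
invertible, with inverse proportional to $K(w_N/q)^\#$. So the map is injective. For
surjectivity, let $X\in\mathcal N_N$ and $Y=K(w_N/q)^\#X$. Substituting the entries
of $L(q^{-1})$ into the sum for $T_N$ gives
\[
0=T_N(w_N/q)X=-[q^2]Y^{12}\otimes\ket\Up+\kappa\,(Y^{11}-Y^{22})\otimes\ket0
+[q^2]Y^{21}\otimes\ket\Dn .
\]
Thus $Y$ is a scalar matrix, and therefore $X=K(w_N)v$ for some $v\in V^{N-1}$. As $X$
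is traceless, \eqref{eq:key} applies and shows that $v\in\mathcal N_{N-1}$.
\end{proof}

Because $\tr\Omega=0$, we have $\mathcal N_0=\mathbb C$. So for regular $w$, the space
$\mathcal N_N$ is the line spanned by the vector defined by $\Psi_0=1$ and
$\Psi_N=K_{N-1}(w_N)\Psi_{N-1}$. Explicitly,
\begin{align}
\Psi_N&=\mathcal A\Psi_{N-1}\otimes\ket\Up-\sqrt x\,\mathcal B\Psi_{N-1}\otimes\ket0
-\mathcal D\Psi_{N-1}\otimes\ket\Dn&&\text{(anti-diagonal)},\label{eq:recAD}\\
\Psi_N&=\mathcal B\Psi_{N-1}\otimes\ket\Up+\sqrt x\,\mathcal A\Psi_{N-1}\otimes\ket0
+\mathcal C\Psi_{N-1}\otimes\ket\Dn&&\text{(diagonal)},\label{eq:recD}
\end{align}
where $\mathcal A,\mathcal B,\mathcal C,\mathcal D$ are the entries of
$\mathcal T_{N-1}(w_N)$. The components of $\Psi_N$ are Laurent polynomials in $w$. By
\eqref{eq:fusion}, $T^{(2)}(z)\Psi_N=-\Delta_N(z)\Psi_N$.

The left null vector is $\Psi_N(w^{-1})^t$, where $w^{-1}=(w_1^{-1},\dots,w_N^{-1})$.
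Indeed, transposition in $\mathbb C^3$ sends $L(z)$ to $-\sigma^2L(z^{-1})\sigma^2$,
and $\sigma^2\Omega\sigma^2=-\Omega$. Hence
$T_N(z|w)^t=(-1)^{N+1}T_N(z^{-1}|w^{-1})$.

For the anti-diagonal twist, $\bra\wedge\mathcal A(z)=\prod_j[qz/w_j]\bra\wedge$ and
\eqref{eq:recAD} give $\bra\wedge\Psi_N=\prod_{i<j}[qw_j/w_i]$. The normalised vectors
are therefore
\begin{equation}\label{eq:psi}
\ket{\psi_\AD}=\frac{\Psi_N(w)}{\prod_{i<j}[qw_j/w_i]},\qquad
\bra{\psi_\AD}=\frac{\Psi_N(w^{-1})^t}{\prod_{i<j}[qw_i/w_j]}.
\end{equation}
This proves Theorem~\ref{thm:vertex} except for \eqref{eq:inhom}.

\subsection{Properties of the eigenvectors}\label{sec:prop}

\paragraph{$\mathbb Z_2$-symmetries.}
The operators $\mathcal A,\mathcal D$ preserve $M$, while $\mathcal B$ lowers and
$\mathcal C$ raises it by one. By induction, $(-1)^M\Psi_N=(-1)^N\Psi_N$ in
\eqref{eq:recAD} and $M\Psi_N=0$ in \eqref{eq:recD}. Next,
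$FL(z)F=\sigma^1L(z)\sigma^1$. Hence $FK_{N-1}F=\epsilon\,\sigma^1K_{N-1}\sigma^1$,
with $\epsilon=1$ for the anti-diagonal and $\epsilon=-1$ for the diagonal twist. As
$F$ acts on the last site by $X\mapsto-\sigma^1X\sigma^1$, induction gives
$F\Psi_N=(-\epsilon)^N\Psi_N$.

\paragraph{Homogeneous limit.}
The vectors \eqref{eq:psi} have no pole at $w=(1,\dots,1)$, and we let
$\ket{\phi_\AD}$ be the value of $\ket{\psi_\AD}$ there. It obeys the recursion
\eqref{eq:recAD} with every factor $L$ replaced by
\begin{equation}\label{eq:ell}
\frac{L(1)}{[q]}=\begin{pmatrix}s^3&\sqrt x\,S^-\\ \sqrt x\,S^+&-s^3\end{pmatrix}.
\end{equation}
Each term of $\mathcal A$ or $\mathcal D$ contains an even number of off-diagonal
factors, and each term of $\mathcal B$ an odd number. So the components lie in
$\mathbb Z[x]$. For example, two steps give
$\ket{\Up\Up}+\ket{\Up\Dn}+\ket{\Dn\Up}+\ket{\Dn\Dn}-x\ket{00}$. By
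\eqref{eq:fusion}, the energy of $\ket{\phi_\AD}$ is
\[
N+\frac{N[q^2]}2\Big(\frac{x^2-2}{[q^2]}-\frac x{[q]}\Big)=0 .
\]
The identity $H\ket{\phi_\AD}=0$ is polynomial in $x$, so it extends to the values
$x=0,\pm2$ excluded so far. This proves Theorem~\ref{thm:chain} except for
\eqref{eq:sumrule}.

\paragraph{Exchange and reduction.}
The sum rule needs two more relations.

\begin{proposition}\label{prop:red}
For the anti-diagonal twist, we have
\begin{equation}\label{eq:exch}
\check R_{j,j+1}(w_j/w_{j+1})\Psi_N(w)=\lambda(w_j/w_{j+1})\Psi_N(\tau_jw).
\end{equation}
Moreover, with $\Phi=[q^2]\Delta_{N-2}(u)\Psi_{N-2}$ and $\mathsf s$ placed on the
last two sites,
\begin{equation}\label{eq:red}
\Psi_N(\dots,qu,u)=\Phi\otimes\ket{\mathsf s},\qquad
\bra{\mathsf s}\Psi_N(\dots,u,qu)=\Phi .
\end{equation}
\end{proposition}
\begin{proof}
It suffices to prove \eqref{eq:exch} for regular $w$. By \eqref{eq:YB}, its left-hand
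side is a null vector for the parameters $\tau_jw$, and thus a multiple of
$\Psi_N(\tau_jw)$. Put $z=w_j/w_{j+1}$. The components along $\ket\wedge$ show that
the multiple is $[qz][q^2z]\cdot[q/z]/[qz]=\lambda(z)$.

At $(w_{N-1},w_N)=(u,qu)$, equations \eqref{eq:Rcheck} and \eqref{eq:exch} give
\eqref{eq:red} for some vector $\Phi$. We find it from the component $\Up\Dn$ on the
last two sites. Write $K=K_{N-2}$ and $(w_{N-1},w_N)=(qu,u)$. Then
$K_{N-1}(u)=L_{N-1}(q^{-1})K(u)$, so that
\[
\bra\Up K^{21}_{N-1}(u)=\kappa K^{11}(u)\bra0-[q^2]K^{21}(u)\bra\Up .
\]
At site $N-1$, the components $0$ and $\Up$ of $\Psi_{N-1}$ are
$\sqrt xK^{22}(qu)\Psi_{N-2}$ and $K^{12}(qu)\Psi_{N-2}$. Hence, for either twist,
\begin{align}
\bra{\Up\Dn}\Psi_N(\dots,qu,u)
&=-[q^2]\big(K^{11}(u)K^{22}(qu)-K^{21}(u)K^{12}(qu)\big)\Psi_{N-2}\notag\\
&=[q^2]\Delta_{N-2}(u)\Psi_{N-2},\label{eq:comp}
\end{align}
where the last step is the $22$ entry of \eqref{eq:qdet}.
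\end{proof}

\section{Quadratic sum rules}\label{sec:sum}

\subsection{Inhomogeneous case}\label{sec:inh}

Let $G$ be the $N\times N$ matrix with entries $G_{ij}=1/[qw_i/w_j]$, and let
$m=[q](y^{-1}G+yG^t)$. In view of \eqref{eq:psi}, formula \eqref{eq:inhom} is
equivalent to the next statement.

\begin{proposition}\label{prop:W}
For the anti-diagonal twist, the following two functions are equal:
\[
W_N=\Psi_N(w^{-1})^t\,y^M\,\Psi_N(w),\qquad
\widetilde W_N=\prod_{i\ne j}\frac{[qw_i/w_j]^2}{[w_i/w_j]}\,\det m .
\]
\end{proposition}
\begin{proof}
Both equal $1$ for $N=0$. We show that both sequences have these properties:
\begin{itemize}
\item[(i)] $f_N$ is a symmetric Laurent polynomial in $w$;
\item[(ii)] $f_N(\dots,qu,u)=[q^2]^2\Delta_{N-2}(u)^2f_{N-2}$;
\item[(iii)] $f_N$ is even in $w_N$, with exponents between $-(2N-2)$ and $2N-2$, and
the coefficient of $w_N^{2N-2}$ is $(y+y^{-1})f_{N-1}\prod_{j<N}(-w_j^{-2})$.
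\end{itemize}
This suffices. By (iii) and induction, $w_N^{2N-2}(W_N-\widetilde W_N)$ is a
polynomial in $w_N^2$ of degree less than $2N-2$. By (i), (ii) and induction, it
vanishes at the $2N-2$ points $q^{\pm2}w_j^2$, $j<N$, which are generically distinct.

\emph{The scalar product.} Property (i) follows from \eqref{eq:exch} and
\eqref{eq:Rcheck}, since $\check R$ is symmetric and commutes with $M$. For (ii), apply
the first relation of \eqref{eq:red} to $\Psi_N(w)$ and the second to
$\Psi_N(w^{-1})$. The latter has $(qu)^{-1}$ in place of $u$, and $\Delta_{N-2}(u)$ is
invariant under the substitution $u\to(qu)^{-1}$, $w_j\to w_j^{-1}$. For (iii), insert
\eqref{eq:recAD}. The exponents of $w_N$ in $\mathcal A,\mathcal D$ belong to
$\{N-1,N-3,\dots,1-N\}$, and those in $\mathcal B,\mathcal C$ to
$\{N-2,N-4,\dots,2-N\}$. The leading terms of $\mathcal A$ and $\mathcal D$ are
$q^{\pm M}\prod_{j<N}(w_N/w_j)$. After $w\to w^{-1}$, they are
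$q^{\mp M}\prod_{j<N}(-w_N/w_j)$. The powers of $q$ cancel, and the last spin
contributes $y^{\pm1}$.

\emph{The determinant.} Symmetry is clear. At $w_i=\pm w_j$, two rows and two columns
of $m$ become proportional. Treating row and column variables as independent, we see
that $\det m$ has a double zero there, which cancels the double pole of the
prefactor. At $w_i=\pm qw_j$, only $m_{ij}$ and $m_{ji}$ are singular. Their simple
poles are cancelled by the double zero of the prefactor. This gives (i).

For (ii), let $w_N=u$ and let $\varepsilon=[qw_N/w_{N-1}]$ tend to zero. The leading
part of $\det m$ is $-[q]^2\varepsilon^{-2}$ times the determinant of size $N-2$. In
the prefactor, the pair $\{N-1,N\}$ contributes $-\varepsilon^2[q^2]^2/[q]^2$. With
$r=u/w_i$, the pairs $\{i,N\}$ and $\{i,N-1\}$ contribute
\[
\frac{[qr]^2[q/r]^2}{[r]^2}\cdot\frac{[q^2r]^2[r]^2}{[qr]^2}=[q^2r]^2[r/q]^2 .
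\]
For (iii), note that $w_N\to-w_N$ changes the signs of the last row and of the last
column of $m$. As $w_N^{\pm1}\to\infty$, the off-diagonal entries of this row and
column tend to zero, $m_{NN}=y+y^{-1}$, and the pair $\{j,N\}$ contributes
$-(w_N/w_j)^{\pm2}$ to the prefactor at leading order.
\end{proof}

This completes the proof of Theorem~\ref{thm:vertex}. For generic $w$, the eigenvalue
is even algebraically simple. Indeed, $\langle\psi_\AD\ket{\psi_\AD}\ne0$ by (iii).
Consider the subspace on which the commuting operators $T_N(z)$ are all nilpotent.
Within it, the kernel of $\bra{\psi_\AD}$ is invariant and contains no common null
vector, so it is zero.

\subsection{Homogeneous limit}\label{sec:hom}

By Cauchy's determinant formula, the prefactor in \eqref{eq:inhom} is $1/\det G$.
Substitute $w_i^2=(1-t_i/q)/(1-qt_i)$ with $t_i$ small and distinct, and put
$g_i=w_i(1-qt_i)$. Then
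\begin{equation}\label{eq:mob}
[qw_i/w_j]=[q]\,\frac{1-xt_j+t_it_j}{g_ig_j},\qquad
[w_j/w_i]=[q]\,\frac{t_j-t_i}{g_ig_j}.
\end{equation}
The function that now appears in $G$ has the expansion
\[
\frac1{1-xt'+tt'}=\sum_{j\ge0}(x-t)^j\,t'^{\,j}=\sum_{i,j\ge0}U_{ij}\,t^i\,t'^{\,j},
\qquad U_{ij}=(-1)^i\binom jix^{j-i}.
\]
Let $U=(U_{ij})_{i,j=0}^{N-1}$. It is the matrix of the involution
$p(t)\mapsto p(x-t)$ on polynomials of degree less than $N$, so $U^{-1}=U$. Newton's
interpolation formula in both variables gives
\begin{equation}\label{eq:newton}
[q]\,G=E\,\widetilde U\,E^t,\qquad
E_{il}=g_i\prod_{k=1}^{l}(t_i-t_k)\quad(1\le i\le N,\ 0\le l<N).
\end{equation}
Here $E$ is triangular, and $\widetilde U$ is the matrix of divided differences of the
function above. It tends to $U$ as all $t_i\to0$. Therefore
\[
Z_\AD(y)=\lim\frac{\det(y^{-1}G+yG^t)}{\det G}
=\frac{\det(y^{-1}U+yU^t)}{\det U}=\det(y^{-1}+yU^tU).
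\]
We have $(U^tU)_{ij}=\sum_k\binom ik\binom jkx^{i+j-2k}$. Conjugation by
$\diag(x^i)$ yields \eqref{eq:sumrule}, first for $x\ne0,\pm2$ and then for all $x$ by
polynomiality. This completes the proof of Theorem~\ref{thm:chain}.

\paragraph{Relation to ASMs.}
Let $\Lambda(f)$ be the homogeneous limit of $\det(f(w_i/w_j))/\det G$. In our
notation, Kuperberg's determinant formulas \cite{Ku} state that
\[
\Lambda\Big(\frac{[q^2]}{[qz][q/z]}\Big)=x^NA(N;x^2),\qquad
\Lambda\Big(\frac1{[q/z]}\pm\frac1{[qz]}\Big)=\frac{A^\pm_{\rm HT}(2N;x^2)}{A(N;x^2)}.
\]
These are the cases $y=q,1,\mathrm i$ of \eqref{eq:inhom}, which gives
\eqref{eq:ASM}. For $y=q$, one uses $q^{-1}/[qz]+q/[q/z]=z[q^2]/([qz][q/z])$, and the
factor $z=w_i/w_j$ drops out of the determinant.

\subsection{Mixed scalar products}

We turn to Theorem~\ref{thm:diag}. From now on, $\Psi^\D_N$ denotes the vector
\eqref{eq:recD} and $\Psi_N$ the vector \eqref{eq:recAD}.

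\paragraph{Diagonal twist.}
Hagendorf \cite{H15} showed that the Bethe vector
$\psi_N=\prod_{j=1}^N\mathcal B(w_j)\ket\wedge$ lies in $\mathcal N_N$. For generic $w$,
it is thus a multiple $c_N\Psi^\D_N$, with $c_1=[q]$. For $N\ge2$, we compare the parts
with last spin $\Up$. At that site,
$\bra\Up\mathcal B_N(z)=[qz/w_N]\,\mathcal B_{N-1}(z)\bra\Up$, and the operators
$\mathcal B(z)$ commute. The two parts are therefore
\[
\prod_{i\le N}[qw_i/w_N]\;\mathcal B_{N-1}(w_N)\psi_{N-1}\qquad\text{and}\qquad
c_N\,\mathcal B_{N-1}(w_N)\Psi^\D_{N-1}.
\]
The vector $\mathcal B_{N-1}(w_N)\Psi^\D_{N-1}$ is generically non-zero, by
\eqref{eq:comp} and spin reversal. It follows that $c_N=\prod_{i\le j}[qw_i/w_j]$. Now
\eqref{eq:YB} gives $\check R_{j,j+1}(z)\psi_N(w)=[qz][q^2z]\psi_N(\tau_jw)$ for
$z=w_j/w_{j+1}$. Dividing by $c_N$, we obtain \eqref{eq:exch} for $\Psi_N^\D$, and with
it \eqref{eq:red}. Hence (i) and (ii) hold for the scalar product of any two of our
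vectors.

The normalisation of \cite{HM} is
\[
\ket{\phi_\D}=\kappa^{-N}[q]^{-N(N-1)}\psi_N(1,\dots,1)
=x^{-N/2}[q]^{-N(N-1)/2}\Psi_N^\D(1,\dots,1).
\]
By \eqref{eq:recD} and \eqref{eq:ell}, this vector is polynomial in $x$. As in
Section~\ref{sec:prop}, it has zero energy, $M=0$ and $F=1$. The product
$\Psi^\D_N(w^{-1})^t\Psi^\D_N(w)$ obeys (iii) with $x$ in place of $y+y^{-1}$, the
leading term now coming from the middle term of \eqref{eq:recD}. So it equals $W_N$ at
$y=q$, and $\langle\phi_\D\ket{\phi_\D}=x^{-N}Z_\AD(q)=A(N;x^2)$.

\paragraph{Scalar product.}
For $N=2n$ and $k=1,2$, define
\[
Q^{(k)}_N=\prod_{i<j}\frac{[qw_i/w_j][qw_j/w_i]}{[w_j/w_i]}\;
\pf_{i,j=1}^N\Big(\frac{[(w_j/w_i)^k]}{[qw_i/w_j][qw_j/w_i]}\Big).
\]
Kuperberg \cite{Ku} proved that $A_{\rm QT}=A^{(1)}_{\rm QT}A^{(2)}_{\rm QT}$ with
$A^{(k)}_{\rm QT}(2N;x^2)=[q]^{-2n(n-1)}Q_N^{(k)}(1,\dots,1)$.

\begin{proposition}
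For $N=2n$, we have $\Psi^\D_N(w^{-1})^t\,\Psi_N(w)=\kappa^{2n}Q^{(1)}_NQ^{(2)}_N$.
\end{proposition}
\begin{proof}
Each $Q_N^{(k)}$ is symmetric. It is a Laurent polynomial, because the pfaffian
vanishes at $w_i=\pm w_j$ and has only simple poles. At $(w_{N-1},w_N)=(qu,u)$, only
the terms that pair $N-1$ with $N$ survive, and we find
$Q_N^{(k)}=([q^k]/[q])\,\Delta_{N-2}(u)\,Q^{(k)}_{N-2}$. Since $\kappa^2x=[q^2]^2$,
both sides of the claim obey (i) and (ii).

Both sides are also odd in $w_N$, with exponents between $-(2N-3)$ and $2N-3$. On the
left, this holds because each term pairs one of $\mathcal A,\mathcal D$ with one of
$\mathcal B,\mathcal C$. On the right, $Q_N^{(k)}$ has the parity of $N-3+k$ and
exponents of at most this size. So $w_N^{2N-3}$ times the difference is a polynomial in
$w_N^2$ of degree at most $2N-3$. By induction from $N=0$, it has $2N-2$ zeros.
\end{proof}

At the homogeneous point, the proposition gives
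$\langle\phi_\D\ket{\phi_\AD}=[q]^{-4n(n-1)}Q_N^{(1)}Q_N^{(2)}=A_{\rm QT}(2N;x^2)$.
Finally, the matrix in the pfaffian of $Q^{(1)}_N$ is $(G-G^t)/x$. We have
$\det E=\prod_ig_i\prod_{i<j}(t_j-t_i)$ and $g_i\to1$. Thus \eqref{eq:mob} and
\eqref{eq:newton} give $Q_N^{(1)}(1,\dots,1)=[q]^{2n(n-1)}\pf\big((U-U^t)/x\big)$. This
is \eqref{eq:pf}, and Theorem~\ref{thm:diag} is proved.

\section{Conclusion}\label{sec:concl}

One recursion produces the special eigenvectors for both twists, shows that they are
unique, and reduces their quadratic sum rules to a single interpolation argument. It
also gives slightly more than the original proof. Uniqueness holds at all regular
points, including the homogeneous one, and for the diagonal twist it no longer assumes
that the Bethe ansatz is complete. The homogeneous limit of $\ket{\psi_\AD}$ exists
along every path when $q^4\neq1$. Iterating the recursion expresses each component as
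a ten-vertex partition function on a triangle with $N(N-1)/2$ vertices.

We have not rederived the separate evaluations of special components in Section 2.3 of
\cite{HM}, and we have not addressed the conjectures on ground states made there. It
would be interesting to obtain those components directly from the triangle.

\begin{thebibliography}{99}
\bibitem{RS} A.~V. Razumov and Yu.~G. Stroganov, \emph{Spin chains and combinatorics},
J. Phys. A \textbf{34} (2001) 3185--3190.
\bibitem{DZ} P. Di Francesco and P. Zinn-Justin, \emph{Around the Razumov-Stroganov
conjecture: proof of a multi-parameter sum rule}, Electron. J. Combin. \textbf{12}
(2005) R6.
\bibitem{ZF} A.~B. Zamolodchikov and V.~A. Fateev, \emph{A model factorized $S$-matrix
and an integrable spin-$1$ Heisenberg chain}, Sov. J. Nucl. Phys. \textbf{32} (1980)
298--303.
\bibitem{H13} C. Hagendorf, \emph{Spin chains with dynamical lattice supersymmetry},
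J. Stat. Phys. \textbf{150} (2013) 609--657.
\bibitem{H15} C. Hagendorf, \emph{The nineteen-vertex model and alternating sign
matrices}, J. Stat. Mech. (2015) P01017, arXiv:1405.4726.
\bibitem{HM} C. Hagendorf and A. Morin-Duchesne, \emph{Symmetry classes of alternating
sign matrices in a nineteen-vertex model}, J. Stat. Mech. (2016) 053111,
arXiv:1601.01859.
\bibitem{NT} G. Niccoli and V. Terras, \emph{Antiperiodic XXZ chains with arbitrary
spins: complete eigenstate construction by functional equations in separation of
variables}, Lett. Math. Phys. \textbf{105} (2015) 989--1031.
\bibitem{Ku} G. Kuperberg, \emph{Symmetry classes of alternating-sign matrices under
one roof}, Ann. Math. \textbf{156} (2002) 835--866.
\bibitem{KRS} P.~P. Kulish, N.~Yu. Reshetikhin and E.~K. Sklyanin, \emph{Yang-Baxter
equation and representation theory: I}, Lett. Math. Phys. \textbf{5} (1981) 393--403.
\bibitem{DM} S.~E. Derkachov and A.~N. Manashov, \emph{Iterative construction of
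eigenfunctions of the monodromy matrix for $SL(2,\mathbb C)$ magnet}, arXiv:1401.7477.
\bibitem{Ko} V.~E. Korepin, \emph{Calculation of norms of Bethe wave functions},
Comm. Math. Phys. \textbf{86} (1982) 391--418.
\bibitem{Iz} A.~G. Izergin, \emph{Partition function of the six-vertex model in a
finite volume}, Sov. Phys. Dokl. \textbf{32} (1987) 878--879.
\bibitem{BDZ} R.~E. Behrend, P. Di Francesco and P. Zinn-Justin, \emph{On the weighted
enumeration of alternating sign matrices and descending plane partitions}, J. Combin.
Theory Ser. A \textbf{119} (2012) 331--363.
\bibitem{KR} A.~N. Kirillov and N.~Yu. Reshetikhin, \emph{Exact solution of the
integrable XXZ Heisenberg model with arbitrary spin. I}, J. Phys. A \textbf{20} (1987)
1565--1585.
\bibitem{KBI} V.~E. Korepin, N.~M. Bogoliubov and A.~G. Izergin, \emph{Quantum Inverse
Scattering Method and Correlation Functions}, Cambridge University Press, 1993.
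\end{thebibliography}
\end{document}
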